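\documentclass[prb,twocolumn,nobibnotes]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Certified singlet fission energetics from Hamiltonian moments at the optimal measurement cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energetics of singlet fission have been computed on quantum hardware with the PDS($K$) moment functional and single-qubit measurements. That calculation carries no error bound, and its number of circuits grows steeply with the molecule. We remove both limitations and determine the exact exponent of the cost. We give 1) a form of PDS($K$) that encloses ground and excited levels in intervals that remain valid under sampling noise; 2) a proof that, in units of the Pauli 1-norm, a level at $a$ in a finite group separated from the rest of the spectrum, which begins at $b$, is located to accuracy $\varepsilon$ with $\tilde O(\varepsilon^{-\kappa})$ shots for any number of qubits, where $\kappa=\pi/[2\arctan\sqrt{(b-a)/(1-ab)}]$; 3) a proof that no adaptive protocol with unentangled measurements has a smaller worst-case exponent. We also find the optimal cost in the absence of a gap. For classically accessible trial states of overlap $\chi$, the method lowers the best running time known to us from $(2/\chi)^{O(1/\varepsilon)}$ to $(2/\chi)^{O(1/\sqrt\varepsilon)}$. All results are analytical.
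\end{abstract}

\maketitle

\section{Introduction}

Materials that turn one photon into two excitons offer a route to more efficient solar energy conversion. In singlet fission, an excited singlet $S_1$ decays into two triplets $T_0$.\cite{smith} A candidate molecule with ground state $S_0$ is screened by the margin
\begin{equation}
D=E(S_1)+E(S_0)-2E(T_0),
\end{equation}
which should be small and positive. Since $D$ is a near cancellation involving a strongly correlated excited state, a computed value is of little use without an error bar.

Claudino, Peng, Kowalski, and Humble\cite{claudino} obtained the three energies for linear H$_4$ on a trapped-ion device. They used the functional of Peeters, Devreese, and Soldatov (PDS),\cite{peeters,soldatov,kowalski} and reduced 8446 Pauli measurements to 48 circuits by tapering, grouping, and parallel execution. Like other moment methods,\cite{vallury} this approach needs no entangling gate once the trial state is prepared. However, every Pauli string in every moment is measured, and on $N$ qubits there can be $N^{\Theta(K)}$ of them. Noise also destroys the variational character of the roots. The reported hardware energies of $S_0$ and $S_1$ lie 0.6 and 7.6 mHa \emph{below} the exact ones, and they give $D=1.1$ mHa against a noiseless 9.4 mHa.

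Much has since been learned about noise in the related quantum Krylov methods. Thresholding has rigorous ground state error bounds when time evolution or a block encoding is available.\cite{epperly,kmm,kirby} Zhang \emph{et al.}\cite{zhang} showed that a diagonal regularization keeps the lowest root variational, and bounded the number of measurements implicitly, through the solution of a nonlinear equation. Recent work selects the threshold by statistical tests,\cite{jain} optimizes shots within a fixed subspace,\cite{mohammadipour} and bounds the cost of measuring $\langle\hat H\rangle$ itself.\cite{zahariev} With coherent access to $\hat H$, the optimal query complexity is now known.\cite{jeffery,somma} We know of no corresponding result for the setting of Ref.~\onlinecite{claudino}, in which the device only prepares a state and measures its qubits.

In this paper we settle the worst-case cost in that setting, for ground and excited states, up to logarithmic factors in the accuracy. The optimum is attained by a small modification of PDS($K$), which also certifies the sign of $D$.

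\section{Results}

\subsection{Model}

Let $\hat H=c_0+\sum_i c_i\hat P_i$, with real $c_i$ and Pauli strings $\hat P_i$. We shift and rescale so that $c_0=0$ and $\sum_i|c_i|=1$. All energies then lie in $[-1,1]$.

A trial state $\rho$, pure or mixed, defines an energy distribution
\begin{equation}
\mu=\sum_j p_j\delta_{E_j},\qquad m_k=\Tr\rho\hat H^k=\int x^k d\mu ,
\end{equation}
with $p_j>0$ and $E_0<E_1<\cdots$. We call the $E_j$ the \emph{populated levels}. They are what any moment method computes. For a singlet trial state that overlaps both $S_0$ and $S_1$, these states are the first two populated levels. A triplet trial state supplies $T_0$ in the same way.

A \emph{shot} prepares and measures one copy of $\rho$. We call a protocol \emph{unentangled} if all its measurement operators are nonnegative combinations of projectors onto product states. Each measurement may depend on $\hat H$ and on earlier outcomes, and classical processing is unrestricted. This class contains qubit-wise commuting groups, local classical shadows, and the protocol of Ref.~\onlinecite{claudino}.

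The cost will be governed by
\begin{equation}
\omega(a,b)=\frac4\pi\arctan\sqrt{\frac{b-a}{1-ab}},\qquad \kappa=\frac2\omega ,
\label{eq:omega}
\end{equation}
for $-1\le a<b<1$. Geometrically, $\omega$ is the harmonic measure of the unit circle, seen from $a$, in the disk slit along $[b,1]$.

\subsection{Certified PDS(\emph{K}) energy functional}

Fix $K$ and $\tau>0$. Suppose that $\tilde m_0=1$ and that the estimated moments satisfy
\begin{equation}
|\tilde m_k-m_k|\le\frac{\tau}{4K},\qquad 1\le k\le 2K .
\label{eq:noise}
\end{equation}
Section~\ref{ssec:obs} achieves this, with probability at least $1-\delta$, from single-qubit Pauli measurements on
\begin{equation}
N_s=2K\left\lceil 32K^2\tau^{-2}\ln(4K/\delta)\right\rceil
\label{eq:shots}
\end{equation}
shots. Neither the number of qubits nor the number of strings appears here. Our upper bounds use only Equation~\ref{eq:noise}, so a bounded hardware bias can be absorbed into $\tau$.

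For a polynomial $w(x)=\sum_l w_lx^l$, either $x-E$ or $(x-E)(x-b)$ with $E,b\in[-1,1]$, define the $K\times K$ matrix
\begin{equation}
(\mathbf M_w)_{ik}=\sum_l w_l\,\tilde m_{i+k+l}+\tau\delta_{ik},\quad 0\le i,k<K .
\end{equation}
Let $n_-[w]$ be its number of negative eigenvalues. Given $b$ and an integer $J>j$, set
\begin{align}
U_j&=\inf\{E\in[-1,1]: n_-[x-E]\ge j+1\},\nonumber\\
L_j&=\sup\{E\in[-1,b]: n_-[(x-E)(x-b)]\ge J-j\},
\end{align}
with $U_j=1$ or $L_j=-1$ when the set is empty. The definition of $U_j$ does not involve $b$ or $J$.

With exact moments, $\tau=0$, and at least $K$ populated levels, the $U_j$ are the PDS($K$) roots. Indeed, the PDS linear system says that the monic degree-$K$ polynomial $P_K$ is $\mu$-orthogonal to all lower degrees. For each root $E$, the coefficients of $P_K(x)/(x-E)$ therefore form a null vector of $\mathbf M_{x-E}$. In the same limit the $L_j$ are Lehmann's lower bounds.\cite{lehmann} The diagonal shift adapts the idea of Ref.~\onlinecite{zhang}.

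\begin{theorem}\label{th:cert}
Under Equation~\ref{eq:noise}, $E_j\le U_j$ for every populated level. If at most $J$ populated levels lie below $b$, then also $L_j\le E_j$ for $j<J$.
\end{theorem}

Thus, whenever the inputs $b$ and $J$ are valid for the two trial states,
\begin{equation}
L_1^S+L_0^S-2U_0^T\le D\le U_1^S+U_0^S-2L_0^T
\label{eq:margin}
\end{equation}
with probability at least $1-2\delta$, for every $K$ and $\tau$.

\subsection{Convergence}

We parametrize the effort by $s\ge1$ and a resolution $0<\Delta\le1$:
\begin{equation}
\tau=\frac{\Delta^2e^{-2s}}{36s},\qquad K=\left\lceil\frac{6s}{\Delta}\ln\frac1\tau\right\rceil .
\label{eq:par}
\end{equation}
Then $N_s=e^{4s}\,\mathrm{poly}(s/\Delta)\ln(2/\delta)$.

\begin{theorem}\label{th:rate}
Suppose that exactly $J$ populated levels lie below $b<1$, and that $E_{J-1}\le b-\Delta$. For $i<J$, put $\omega_i=\omega(E_i,b)$ and
\begin{equation}
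\Lambda_i=\prod_{k<J,\,k\ne i}\frac{3}{|E_i-E_k|},\qquad
e_i=\frac{55\Lambda_i^2}{p_i}e^{-2s\omega_i}.
\end{equation}
Under Equations~\ref{eq:noise} and \ref{eq:par}, for $j<J$,
\begin{equation}
U_j-E_j\le\sum_{i\le j}e_i,\qquad E_j-L_j\le\frac{2e_j}{\Delta}.
\end{equation}
The second bound holds once $\sum_{j<i<J}e_i/(E_i-E_j)\le\Delta/2$.
\end{theorem}

Because $\omega_i$ decreases with $i$, the interval for $E_j$ has width $O(e^{-2s\omega_j})$. Width $\varepsilon$ therefore costs
\begin{equation}
N_s=\tilde O\big(\varepsilon^{-\kappa(E_j,b)}\big),
\label{eq:main}
\end{equation}
where $\tilde O$ hides powers of $\ln(1/\varepsilon)$ and constants set by $b$, $\delta$, and the $J$ lowest levels and weights. For example, with $b=0$, a level at $-1/3$ has $\kappa=3$ and a level at $-(3-2\sqrt2)$ has $\kappa=4$.

The sign of a nonzero $D$ is thus certified with $\tilde O(|D|^{-\kappa})$ shots, where $\kappa$ is the largest of the three exponents. The state $S_1$ has a larger exponent than $S_0$, in line with its greater sensitivity in Ref.~\onlinecite{claudino}. The cause is its proximity to the \emph{higher} levels, since the $S_0$--$S_1$ spacing enters only the prefactor.

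\subsection{Optimal measurement cost}

No choice of grouping, shot allocation, or post-processing can improve the exponent in Equation~\ref{eq:main}.

\begin{theorem}\label{th:lower}
Fix $-1<a_0<\cdots<a_{J-1}<b<1$, positive weights with $\sum_{i<J}p_i<1$, and $j<J$. For all small $\varepsilon$ there are a Hamiltonian and two trial states with the following properties. Each state has exactly $J$ populated levels below $b$, within $O(\varepsilon)$ of the $a_i$ and with weights $p_i+o(1)$. Any unentangled protocol that estimates $E_j$ within $\varepsilon$, with probability at least $2/3$ for each state, uses $\Omega(\varepsilon^{-\kappa(a_j,b)})$ shots.
\end{theorem}

The same exponent controls the problem without any gap, where the base can also be found exactly.

\begin{theorem}\label{th:free}
Let $-1\le a<b<1$ and $0<p<1$. Put $\omega=\omega(a,b)$, $\Delta=\min(1,b-a)$, $A=\mathrm{arccosh}\,p^{-1/2}$, and
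\begin{equation}
\Xi=e^{4A/\omega}=\left[\frac{(1+\sqrt{1-p})^2}{p}\right]^{\kappa(a,b)} .
\end{equation}
Consider distinguishing $\mu([-1,a])\ge p$ from $\mu([-1,b))=0$.

(i) Under Equations~\ref{eq:noise} and \ref{eq:par} with $s\ge\frac32+A/\omega$, the test $n_-[x-b]\ge1$ is correct. At the smallest such $s$ it uses $\Xi\,\mathrm{poly}(s/\Delta)\ln(2/\delta)$ shots.

(ii) Any unentangled protocol with success probability $2/3$ needs, in the worst case over $\hat H$ and $\rho$,
\begin{equation}
N_s\ge\frac{(1-|b|)(1-\omega^2)}{144(1+A)}\;\Xi .
\end{equation}
\end{theorem}

\begin{corollary}\label{co:free}
If $p_0\ge p$ and $0<\varepsilon\le1$, then $0\le U_0-E_0\le\varepsilon$ is achieved, with probability at least $1-\delta$, using
\begin{equation}
(4/p)^{(\pi/2+O(\varepsilon))/\sqrt\varepsilon}\;\mathrm{poly}\big(\varepsilon^{-1}\ln(2/p)\big)\ln(2/\delta)
\end{equation}
shots.
\end{corollary}

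The Hamiltonians in these two lower bounds have long Pauli strings. Up to the constant in the exponent, however, Corollary~\ref{co:free} is already optimal for two-body electronic Hamiltonians.

\begin{theorem}\label{th:elec}
There is a constant $c>0$ with the following property. For $p\le1/16$ and small $\varepsilon$, there is a real, spin-free, number-conserving two-body Hamiltonian on $O(\varepsilon^{-1/2}\ln(1/p))$ spin-orbitals, in a Jordan--Wigner encoding, and there are two trial states with $p_0\ge p$, for which any unentangled protocol needs $p^{-c/\sqrt\varepsilon}$ shots to estimate $E_0$ within $\varepsilon$ with probability $2/3$.
\end{theorem}

\subsection{Comparison with classical reference methods}

Suppose that $\rho=|\psi\rangle\langle\psi|$ and that we can classically compute the amplitudes $\psi_x$ and sample from $|\psi_x|^2$. Each shot can then be replaced by a classical sample (Section~\ref{ssec:obs}). This covers the Hartree--Fock determinants of Ref.~\onlinecite{claudino}, for which no quantum device is needed.

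\begin{corollary}\label{co:class}
Let $\hat H=\sum_i\hat H_i$ be a Hamiltonian on $N$ qubits with $\mathrm{poly}(N)$ terms, each acting on $O(1)$ qubits. Let such a $|\psi\rangle$ have overlap at least $\chi$ with a ground state. The ground state energy can be estimated classically within $\varepsilon\sum_i\|\hat H_i\|$, with high probability, in $\mathrm{poly}(N)(2/\chi)^{O(1/\sqrt\varepsilon)}$ operations.
\end{corollary}

The best general bound we know for this guided problem is Le Gall's $\mathrm{poly}(N)(2/\chi)^{O(1/\varepsilon)}$,\cite{legall} which improved on Ref.~\onlinecite{gharibian}. At constant overlap, Corollary~\ref{co:class} extends polynomial time from $\varepsilon\sim1/\log N$ to $\varepsilon\sim1/\log^2N$. The square root is the acceleration familiar from the Lanczos method.\cite{saad} It survives sampling noise because our filter may grow below the threshold, whereas the filter of Ref.~\onlinecite{legall} approximates a step.

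\section{Discussion}

The calculation of Ref.~\onlinecite{claudino} extends to molecules of any size, with certified intervals and with a shot count that depends only on the rescaled low-lying spectrum and the accuracy. That count has the best possible exponent among unentangled protocols. Since $\kappa>2$ for every level above $-1$, entangling operations are necessary to reach the usual $\varepsilon^{-2}$ scaling in the worst case.

Several limits should be kept in mind. We report no experiment or simulation. The prefactors are large and unoptimized, and we do not claim that Equation~\ref{eq:par} saves shots at the size of H$_4$, although Theorem~\ref{th:cert} applies to data from grouped circuits. The 1-norm grows with the molecule, so rescaled gaps shrink and $\kappa$ can be large. The lower endpoints $L_j$ require prior knowledge of $b$ and $J$.

The lower bounds are worst-case statements about mixed trial states on a growing number of qubits, and in Theorem~\ref{th:elec} these states mix particle numbers. They measure the cost of learning which levels a state populates, as they must, since unlimited classical computation could diagonalize $\hat H$ without any shots. Whether the exact exponent $\kappa$ is optimal within two-body Hamiltonians remains open.

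\section{Methods}

Harmonic measure is known to govern stable analytic continuation,\cite{trefethen} and complex analysis has given matching bounds for population recovery.\cite{psw} The proofs below bring these ideas to energy distributions. The lower bounds also draw on quantum data hiding\cite{hiding} and on likelihood-ratio arguments for single-copy measurements.\cite{cchl}

\subsection{Observables}
\label{ssec:obs}

We sample products of terms, as in Refs.~\onlinecite{legall} and \onlinecite{wang}. Draw $i_1,\ldots,i_k$ independently with probabilities $|c_i|$, and write
\begin{equation}
\prod_{l=1}^k\mathrm{sgn}(c_{i_l})\hat P_{i_l}=\zeta\hat P,\qquad \zeta\in\{\pm1,\pm i\}.
\end{equation}
Measure $\hat P$ qubit by qubit and multiply the outcome by $\mathrm{Re}\,\zeta$. The result lies in $[-1,1]$ and has mean $m_k$. Hoeffding's inequality and a union bound over the $2K$ moments give Equation~\ref{eq:shots}.

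The same guarantee holds for a grouped scheme that measures each string at least $N_s/2K$ times. The Pauli coefficients of $\hat H^k$ have 1-norm at most one, so one pass through the groups yields an unbiased sample in $[-1,1]$.

For Corollary~\ref{co:class}, also draw $x$ from $|\psi_x|^2$ and record $\mathrm{Re}[\zeta(\hat P\psi)_x/\psi_x]$. This has mean $m_k$ and second moment at most $\|\hat P\psi\|^2=1$. A median of means gives Equation~\ref{eq:noise} with $O(N_s)$ samples. An operator $\hat H_i$ on $d$ qubits has Pauli 1-norm at most $2^d\|\hat H_i\|$, by Cauchy--Schwarz. Corollary~\ref{co:class} thus follows from Corollary~\ref{co:free}, with $p=\chi^2$ and $\varepsilon$ divided by a constant.

\subsection{Energy bounds}

\emph{Proof of Theorem~\ref{th:cert}.} Identify a real polynomial $q$ of degree below $K$ with its coefficient vector $\mathbf q$. Since $\sum_l|w_l|\le4$, the noise in $\mathbf M_w$ has entries at most $\tau/K$ and norm at most $\tau$. Hence
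\begin{equation}
0\le\mathbf q^T\mathbf M_w\mathbf q-\int wq^2d\mu\le2\tau\|\mathbf q\|^2 .
\label{eq:sandwich}
\end{equation}
If $\mathbf M_w$ is negative definite on a subspace, no nonzero $q$ in it can vanish at all populated levels where $w<0$. There are therefore at least $n_-[w]$ such levels.

For $w=x-E$, the condition $n_-\ge j+1$ gives $E_j<E$. For $w=(x-E)(x-b)$, the condition $n_-\ge J-j$ puts at least $J-j$ levels in $(E,b)$. At most $j$ levels then lie at or below $E$, so $E_j>E$. \hfill$\square$

For convergence we need good trial polynomials. Assume Equation~\ref{eq:par}, and let $R=\sqrt{1+\Delta/s}$.

\begin{lemma}\label{le:taylor}
Let $F$ be analytic in $|z|<R$, real on the real axis, and bounded by $B$. Its Taylor polynomial $q$ of degree below $K$ satisfies
\begin{equation}
\mathbf q^T\mathbf M_w\mathbf q\le\int wF^2d\mu+3\tau B^2 .
\end{equation}
\end{lemma}

\begin{proof}
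The Taylor coefficients obey $\sum_kF_k^2R^{2k}\le B^2$. Thus $\|\mathbf q\|\le B$, and by Cauchy--Schwarz $|F-q|\le\theta B$ on $[-1,1]$, with $\theta=R^{-K}(1-R^{-2})^{-1/2}$. We have $\ln R\ge\Delta/3s$ and $1-R^{-2}\ge\Delta/2s$, so $\theta\le\tau^2\sqrt{2s/\Delta}\le\tau/12$. It follows that $|w(q^2-F^2)|\le12\theta B^2\le\tau B^2$. Now apply Equation~\ref{eq:sandwich}.
\end{proof}

Our filters are built from
\begin{equation}
\Phi(z)=\frac4\pi\arctan\sqrt{\frac{R(b-z)}{R^2-bz}} .
\end{equation}
The fraction maps $|z|<R$ into the unit disk, so $|\mathrm{Re}\,\Phi|<1$. The functions $\cosh s\Phi$ and $(\sinh s\Phi)/\sqrt{b-z}$ are unchanged when the square root changes sign. They are therefore analytic in $|z|<R$, and real on the real axis. On $[b,1]$, $\Phi$ is imaginary. On $[-1,b]$ it is nonnegative and decreasing, and
\begin{equation}
s\Phi(x)\ge(s-\tfrac12)\,\omega(x,b)\quad\text{for }x\le b-\Delta .
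\label{eq:phi}
\end{equation}
To see this, note that $1-xb\ge b-x\ge\Delta$. The fraction in $\Phi$ is then at least $(1+1/s)^{-1}$ times the one in Equation~\ref{eq:omega}. Concavity of the arctangent and $(1+1/s)^{-1/2}\ge1-1/2s$ give the claim.

\emph{Proof of Theorem~\ref{th:rate}.} Let $\ell_i$ be the Lagrange polynomials on $E_0,\ldots,E_{J-1}$. They satisfy $|\ell_i|\le\Lambda_i$ for $|z|<R$. Let $I\subseteq\{0,\ldots,J-1\}$ be a set of indices with $w(E_i)<0$. For real $g_i$, take
\begin{equation}
F=\cosh(s\Phi)\sum_{i\in I}g_i\ell_i,\qquad G=\sum_{i\in I}|g_i|\Lambda_i .
\end{equation}
We may use $B=e^sG$, so $3\tau B^2\le G^2$. The interval $[b,1]$ contributes at most $4G^2$ to $\int wF^2d\mu$, and the low levels outside $I$ contribute nothing. By Equation~\ref{eq:phi}, $\cosh^2s\Phi(E_i)\ge e^{2s\omega_i}/11$. Lemma~\ref{le:taylor} gives
\begin{equation}
\mathbf q^T\mathbf M_w\mathbf q\le5G^2-\frac1{11}\sum_{i\in I}p_i|w(E_i)|e^{2s\omega_i}g_i^2 .
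\end{equation}
By Cauchy--Schwarz, this is negative for every $g\ne0$ provided that
\begin{equation}
\sum_{i\in I}\frac{e_i}{|w(E_i)|}<1 .
\label{eq:test}
\end{equation}
Since $\mathbf q$ is linear in $g$, we then have $n_-[w]\ge|I|$.

For $w=x-E$ and $I=\{0,\ldots,j\}$, Equation~\ref{eq:test} holds for all $E>E_j+\sum_{i\le j}e_i$. For $w=(x-E)(x-b)$ and $I=\{j,\ldots,J-1\}$, we have $|w(E_i)|\ge\Delta(E_i-E)$. When $E<E_j-2e_j/\Delta$, the term $i=j$ is below $1/2$, and the remaining terms sum to at most $1/2$ by hypothesis. \hfill$\square$

The tests pass at every $E$ beyond the stated bounds, and every passing $E$ is a valid endpoint. Bisection therefore attains these bounds.

\emph{Proof of Theorem~\ref{th:free}(i).} If $\mu([-1,b))=0$, then $n_-[x-b]=0$ by Equation~\ref{eq:sandwich}. In the other case take $F=(\sinh s\Phi)/\sqrt{b-z}$. By the maximum principle we may use $B^2=e^{2s}/(R-1)\le3se^{2s}/\Delta$, so $3\tau B^2\le\Delta/4$.

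The function $(x-b)F^2=-\sinh^2s\Phi$ is at most 1 everywhere on $[-1,1]$. On $[-1,a]$ it is at most $-\sinh^2(A+\omega)$, by Equation~\ref{eq:phi}. Since $\cosh(A+\omega)\ge\cosh A\cosh\omega$,
\begin{equation}
\int(x-b)F^2d\mu\le1-p\cosh^2(A+\omega)\le-\omega^2 .
\end{equation}
Finally, $\omega^2\ge(b-a)/(1-ab)\ge\Delta/2$. Lemma~\ref{le:taylor} thus yields a negative direction. \hfill$\square$

\emph{Proof of Corollary~\ref{co:free}.} Apply part (i) with $(a,b)=(E-\varepsilon,E)$ for each $E\in[E_0+\varepsilon,1)$. Here $1-ab\le1+\varepsilon^2/4$, so $\kappa\le(\pi/2+O(\varepsilon))/\sqrt\varepsilon$ uniformly, and one value of $s$ serves for all $E$. \hfill$\square$

\subsection{Trial states that reveal only their moments}

\begin{lemma}\label{le:transfer}
Let $\mu_\pm$ be probability measures on $[-1,1]$ whose moments of every order differ by at most $\eta>0$, with $\int|x|d\mu_-\le1-c$ and $c>0$. For every $\xi\in(0,1)$ there are a Hamiltonian and states $\rho_\pm$ such that:

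(i) their energy distributions are the images of $\mu_\pm$ under one map that moves each point by at most $\xi$;

(ii) an unentangled protocol that identifies the state with probability $2/3$ needs $c/(9\eta^2)$ shots.
\end{lemma}

\begin{proof}
\emph{The Hamiltonian.} Let $n$ be large and odd, and let $V\subset\mathbb F_2^n$ be the even-weight vectors. Draw $\mathbf u_l,\mathbf v_l\in V$ independently and uniformly, for $l\le48n$. For $\mathcal S\in\mathbb F_2^n$, define on $N=96n$ qubits
\begin{equation}
\hat P_{\mathcal S}=\bigotimes_l\big(\hat X^{\mathbf u_l\cdot\mathcal S}\hat Z^{\mathbf v_l\cdot\mathcal S}\big)^{\otimes2}.
\end{equation}
The doubling cancels all commutation signs, so $\hat P_{\mathcal S}\hat P_{\mathcal S'}=\hat P_{\mathcal S+\mathcal S'}$ and these operators are Hermitian. Complementing $\mathcal S$ leaves $\hat P_{\mathcal S}$ unchanged, so we restrict to weight $|\mathcal S|<n/2$.

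Distinct nonzero $\mathcal S,\mathcal S'$ define independent linear functionals on $V$. Their single-qubit factors at position $l$ therefore anticommute with probability $3/8$. By Hoeffding's inequality, fewer than $12n$ positions anticommute with probability at most $e^{-3n/2}$. There are fewer than $4^n$ pairs, so we can fix a draw for which every pair anticommutes at $12n$ or more positions.

Anticommuting single-qubit Pauli operators have expectations whose product is at most $1/2$ in modulus. In any product state, then, $|\langle\hat P_{\mathcal S}\rangle\langle\hat P_{\mathcal S'}\rangle|\le2^{-24n}$. At most one of the expectations exceeds $2^{-12n}$, and so
\begin{equation}
\sum_{\mathcal S\ne0}|\langle\hat P_{\mathcal S}\rangle|\le1+2^{-11n}.
\label{eq:product}
\end{equation}

Let $\hat H=n^{-1}\sum_{|\mathcal S|=1}\hat P_{\mathcal S}$. The joint eigenspaces of the $\hat P_{\mathcal S}$ have equal dimensions and are labeled by $\mathbf y\in V$, with energy $x=1-2|\mathbf y|/n$. The maximally mixed state at energy $x$ is
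\begin{equation}
\rho_x=2^{-N}\sum_{|\mathcal S|<n/2}t_{|\mathcal S|}(x)\hat P_{\mathcal S},
\end{equation}
where $t_{|\mathcal S|}(x)$ is the average of $(-1)^{\mathbf y\cdot\mathcal S}$ over $\mathbf y$ of that weight.

\emph{The coefficients are nearly powers.} We claim that $t_k(x)-x^k\to0$ as $n\to\infty$, uniformly in $k<n/2$ and in $|x|\le r'$, for any $r'<1$. Fix $k_0$. Any $2k_0$ coordinates of $\mathbf y$ are within total variation $2k_0^2/n$ of independent bits, which settles $k\le k_0$.

For $k>k_0$, form $k_0$ disjoint pairs of coordinates, each with one member inside the support of $\mathcal S$ and one outside. Swapping the first pair with unequal bits preserves $|\mathbf y|$ and reverses the sign. Hence $|t_k(x)|$ is at most the probability that no such pair exists, which is at most $[(1+x^2)/2]^{k_0}+2k_0^2/n$. Also $|x|^k\le r'^{k_0}$. Let $n\to\infty$ and then $k_0\to\infty$.

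\emph{The states.} Put $r=1-\xi/2$, let $\varphi(x)$ be the eigenvalue nearest to $rx$, and set $\rho_\pm=\int\rho_{\varphi(x)}d\mu_\pm$. Part (i) holds for large $n$. The coefficient of $2^{-N}\hat P_{\mathcal S}$ in $\rho_\pm$ is $r^{|\mathcal S|}m_{|\mathcal S|}(\mu_\pm)+o(1)$, uniformly in $\mathcal S$.

Refining a measurement can only help, so let its operators be $2^N\pi_o|\psi_o\rangle\langle\psi_o|$, with product states $\psi_o$ and $\sum_o\pi_o=1$. By Equation~\ref{eq:product}, the outcome probabilities satisfy
\begin{align}
|\mathrm{Pr}_+(o)-\mathrm{Pr}_-(o)|&\le\pi_o(\eta+o(1)),\nonumber\\
\mathrm{Pr}_-(o)&\ge\pi_o(c-o(1)).
\end{align}
For large $n$ the $\chi^2$ divergence of one shot, and hence its relative entropy, is at most $2\eta^2/c$. By the chain rule, $N_s$ adaptive shots have relative entropy at most $2N_s\eta^2/c$. Success requires total variation $1/3$, and so relative entropy $2/9$ by Pinsker's inequality.
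\end{proof}

\subsection{Spectra with nearly equal moments}

Fix $-1<a<b<1$ and $s>0$, and put $\alpha=\omega(a,b)<1$. The function
\begin{equation}
z(u)=\frac{b-\tan^2(\pi u/4)}{1-b\tan^2(\pi u/4)}
\end{equation}
is even and analytic on the strip $|\mathrm{Re}\,u|\le1$, where $|z|\le1$. Also $z(\alpha)=a$. With $y_l=\pi l/s$, the points $x_l=z(iy_l)$ lie in $[b,1)$, and $x_0=b$. Define the signed measure
\begin{equation}
\sigma_a=\frac{\delta_a}{\alpha\sinh s\alpha}-\frac1s\sum_{l\in\mathbb Z}\frac{(-1)^l\delta_{x_l}}{y_l^2+\alpha^2}.
\end{equation}
The partial fraction expansions of $1/\sinh$ and $\coth$ show that $\sigma_a$ has total mass zero, and that its part on $[b,1]$ has total variation $\coth(s\alpha)/\alpha$.

The $k$th moment of $\sigma_a$ is the sum of the residues in the strip of the odd function $z(u)^k/[(u^2-\alpha^2)\sinh su]$. Close the contour along $\mathrm{Im}\,u=\pm\pi(l+\frac12)/s$, where $|\sinh su|\ge1$, and let $l\to\infty$. This gives
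\begin{equation}
m_k(\sigma_a)=\frac1\pi\int_{-\infty}^{\infty}\frac{z(u)^k\,dy}{(u^2-\alpha^2)\sinh su},\quad u=1+iy .
\label{eq:contour}
\end{equation}
On this line $|\sinh su|\ge\sinh s$ and $|u^2-\alpha^2|\ge1-\alpha^2+y^2$. Hence, for all $k$,
\begin{equation}
|m_k(\sigma_a)|\le\frac{1}{\sqrt{1-\alpha^2}\,\sinh s}.
\label{eq:small}
\end{equation}

\emph{Proof of Theorem~\ref{th:free}(ii).} The bound is zero for $a=-1$, so let $a>-1$. Take $s=2A/\alpha$ and $\nu=p\alpha\sinh(s\alpha)\sigma_a$. This measure has weight $p$ at $a$, total mass zero, and total variation $p+p\cosh2A=2$. Its positive and negative parts $\mu_\pm$ are therefore probability measures, and $\mu_-$ lives on $[b,1]$.

We have $p\sinh s\alpha=2\tanh A\le2\tanh(s/2)$. Equation~\ref{eq:small} then allows $\eta=4e^{-s}/\sqrt{1-\alpha^2}$. The weight of $\mu_-$ at $b$ is $(\tanh A)/A\ge1/(1+A)$, so we may take $c=(1-|b|)/(1+A)$.

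Carry out this construction with $(a-\xi,b+\xi)$ in place of $(a,b)$. The states of Lemma~\ref{le:transfer} then belong to the two cases of the theorem. The bound $c/(9\eta^2)$ tends to the stated one as $\xi\to0$. \hfill$\square$

\emph{Proof of Theorem~\ref{th:lower}.} Let $\xi=\varepsilon/4$, and use $b'=b+\xi$ in place of $b$ in the construction. Put $a=a_j$, $a'=a+3\varepsilon$, $\alpha=\omega(a,b')$, and $\alpha'=\omega(a',b')$, so that $0<\alpha-\alpha'=O(\varepsilon)$. Choose $s$ by $\varepsilon e^{s\alpha}=c_1$, with $c_1$ a small constant, and set
\begin{equation}
\nu=p_j\alpha\sinh(s\alpha)\,(\sigma_a-\sigma_{a'}).
\end{equation}
This measure has total mass zero and weight $p_j$ at $a$. Its weight at $a'$ is $-p_j+o(1)$, because $s(\alpha-\alpha')\to0$.

The two measures share the points $x_l$. The part of $\nu$ on $[b',1]$ therefore has total variation at most
\begin{equation}
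p_j\cosh(s\alpha)\,\frac{\alpha^2-\alpha'^2}{\alpha'^2}=O(c_1).
\end{equation}
Fix $c_1$ so that this is below $h=(1-\sum_ip_i)/2$. Subtracting Equation~\ref{eq:contour} for $a'$ from that for $a$ produces a factor $(\alpha^2-\alpha'^2)/(u^2-\alpha'^2)=O(\varepsilon)$. All moments of $\nu$ are thus $O(\varepsilon e^{s\alpha}e^{-s})=O(\varepsilon^{1/\alpha})$.

Let $\mu_\pm$ consist of the positive or negative part of $\nu$, the atoms $p_i\delta_{a_i}$ for $i\ne j$, and the remaining mass placed at $b'$. That mass is the same in both cases and is at least $h$, so Lemma~\ref{le:transfer} applies with a constant $c$. The two resulting values of $E_j$ differ by more than $2\varepsilon$. An estimate therefore identifies the state, which takes $\Omega(\varepsilon^{-2/\alpha})$ shots. Since $\alpha=\omega(a_j,b)+O(\varepsilon)$, this is $\Omega(\varepsilon^{-\kappa(a_j,b)})$. \hfill$\square$

\subsection{Electronic Hamiltonians}

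\emph{Proof of Theorem~\ref{th:elec}.} Let $r\ge0$ be the largest integer for which $\Gamma=(4e)^{2r}$ is at most $1/(16p)$. Then $r+1=\Theta(\ln(1/p))$. Put $n=2\lfloor(r+1)/\sqrt{3\varepsilon}\rfloor\ge2r+2$.

Take $n/2$ pairs of spatial orbitals, which give $n$ pairs of spin-orbitals $(\hat a_l,\hat b_l)$, each pair on adjacent qubits. Before rescaling, the Hamiltonian is $\hat W^2$, with
\begin{equation}
\hat W=\sum_{l=1}^n\hat h_l,\quad \hat h_l=\hat a_l^\dagger\hat b_l+\hat b_l^\dagger\hat a_l=\tfrac12(\hat X\hat X+\hat Y\hat Y).
\end{equation}
Its Pauli 1-norm is at most $n^2$. The eigenvalues of $\hat W$ are the integers $|j|\le n$, with multiplicities $\binom{2n}{n+j}$. After rescaling, the levels $j=0$ and $j=2r+2$ are at least $3\varepsilon$ apart.

With $\beta=\pi/8r$ (the product is empty if $r=0$), define
\begin{equation}
f(t)=\cos\frac{\pi t}2\left[\frac{\sin(\pi t/16)}{\pi t/16}\right]^2\prod_{l=1}^r\frac{\cos\beta t-\cos2l\beta}{1-\cos2l\beta}.
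\end{equation}
Then $f(0)=1$, and $f(j)=0$ for integers $0<|j|<2r+2$. The squared bracket is the Fourier transform of a probability density on $[-\pi/8,\pi/8]$. The product has frequencies in the same interval, with coefficients of total modulus at most
\begin{equation}
\prod_{l=1}^r\frac1{\sin^2l\beta}\le\prod_{l=1}^r\left(\frac{4r}{l}\right)^2\le\Gamma .
\end{equation}
Thus $f$ is a superposition of functions $e^{i\theta t}$ with $\pi/4\le|\theta|\le3\pi/4$ and total weight at most $\Gamma$. Moreover $\sum_j|f(j)|\le8\Gamma$, since only even $j$ contribute and the squared bracket sums to 8 over them.

Let $\hat O=4^{-n}f(\hat W)$ and $\pi_0=4^{-n}\binom{2n}{n}\ge1/(2\sqrt n)$. Then $\|\hat O\|_1\le8\Gamma\pi_0$. Transposing the second qubit of $e^{i\theta\hat h_l}$ gives an operator with singular values $\sqrt{1+\sin^2\theta}$ and $|\cos\theta|$, each twice. In our range of $\theta$ their mean is at most $\gamma=\cos(\pi/12)<1$. The transpose of $\hat O$ on all second qubits therefore has trace norm at most $\Gamma\gamma^n$. This transposition maps an unentangled measurement $\{\hat Q_o\}$ to another measurement, so
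\begin{equation}
|\Tr\hat O|\le\sum_o|\Tr\hat Q_o\hat O|\le\Gamma\gamma^n .
\label{eq:ppt}
\end{equation}

Let $\hat O_\pm$ be the positive and negative parts of $\hat O$, let $\mathcal Z=16\Gamma\pi_0$, and let $\rho_*$ be a state with $\hat W=2r+2$. Set
\begin{equation}
\rho_\pm=\frac{\hat O_\pm}{\mathcal Z}+\left(1-\frac{\Tr\hat O_\pm}{\mathcal Z}\right)\rho_* .
\end{equation}
The lowest level populated by $\rho_+$ is $j=0$, with weight $1/(16\Gamma)\ge p$. The lowest level populated by $\rho_-$ is $|j|=2r+2$, with weight at least $1/2$. An estimate within $\varepsilon$ therefore identifies the state.

By Equation~\ref{eq:ppt}, one shot separates the states by total variation at most $\Gamma\gamma^n/\mathcal Z\le\sqrt n\,\gamma^n/8$. Total variation is subadditive over adaptive shots and must reach $1/3$. Hence $N_s\ge\gamma^{-n}/\sqrt n$, which is at least $p^{-c/\sqrt\varepsilon}$ for small $\varepsilon$. \hfill$\square$

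\end{document}
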